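# Functions on space curves as branched coverings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Goryunov's theorem that the Lyashko–Looijenga mapping of a simple function on a space curve is a finite covering, unbranched off the bifurcation diagram. It uses no classification and no normal forms. The key observation, a consequence of the maximum principle, is that only finitely many members of a miniversal deformation can define the same branched covering of a disc. The equality of the Tjurina and Milnor numbers follows from the same argument.

## 1 Functions on space curves

We work in the setting of [7]. Let $M$ be a germ of an $n\times(n+1)$-matrix on $(\mathbf C^3,0)$ whose maximal minors generate the ideal $I$ of a reduced curve $C$. Let $f$ be a function-germ with $f(0)=0$. The $\mathcal R_c$-equivalence of such pairs is generated by coordinate changes, multiplication of $M$ on either side by invertible matrices, and addition of elements of $I$ to $f$. In particular, an equivalence induces an isomorphism of the curves that matches the functions.

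The extended tangent space $T(M,f)$ to the equivalence class consists of the pairs
$$(AM+MB,\ g)+\sum_{r=1}^3h_r\frac{\partial}{\partial x_r}(M,f),\qquad g\in I,$$
with arbitrary matrix-germs $A,B$ and function-germs $h_r$. Its codimension $\tau$ is the *Tjurina number*. We assume $0<\tau<\infty$, so $f$ is constant on no branch of $C$.

**Definition 1.1** *A deformation $(\mathcal M(x,\lambda),F(x,\lambda))$ of $(M,f)$, $\lambda\in(\mathbf C^\tau,0)$, is* miniversal *if the velocities $\partial_{\lambda_i}(\mathcal M,F)|_{\lambda=0}$ form a basis modulo $T(M,f)$.*

Fix such a deformation. Denote by $X\subset\mathbf C^3\times\mathbf C^\tau$ the space defined by the maximal minors of $\mathcal M$, and by $C_\lambda$ its fibre over $\lambda$.

As usual, $(M,f)$ is *simple* if only finitely many equivalence classes occur near it. All we need from this is that the germs of the members of the deformation, at the points of $X\cap\{F=0\}$ near the origin, belong to finitely many classes.

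**Definition 1.2** *A parameter value $\lambda$ is* generic *if $C_\lambda$ is smooth and $F$ restricts to a Morse function on it, with pairwise distinct critical values. The number $\mu$ of these values is the* Milnor number. *The non-generic parameter values form the set $\widetilde\Sigma$.*

Generic values exist arbitrarily close to $0$. Indeed, matrices of corank at least 2 have codimension $6>3$. So, by Sard's theorem, adding a small general constant matrix to $M$ smooths the curve, and adding a small general linear form to $f$ then gives a Morse function with distinct critical values. By the versality theorem [3], this family of perturbations is equivalent to one induced from $(\mathcal M,F)$.

We use two more standard facts.

**Hilbert–Burch theorem** [6, Theorem 20.15]. Suppose the maximal minors of an $n\times(n+1)$-matrix over a regular local ring generate an ideal of codimension 2. Then the quotient ring is Cohen–Macaulay, and the rows of the matrix generate all relations between the signed minors. This applies to both $M$ and $\mathcal M$.

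**Preparation theorem.** A finitely generated $\mathbf C\{x,\lambda\}$-module $N$ is generated over $\mathbf C\{\lambda\}$ by any finite set that spans $N/(\lambda)N$ over $\mathbf C$. Apply this to the pairs depending on $(x,\lambda)$, modulo the analogue of $T(M,f)$ for $(\mathcal M,F)$. For every germ $\varphi(x,\lambda)$ we obtain a vector field $\eta=\sum v_i(\lambda)\partial_{\lambda_i}+\sum h_r(x,\lambda)\partial_{x_r}$ and matrix-germs $\mathcal A,\mathcal B$ with
$$\eta\mathcal M=\mathcal{AM}+\mathcal{MB},\qquad \eta F=\varphi\ \text{ on } X. \tag{1}$$
By the first equation, $\eta$ preserves the ideal of the maximal minors, that is, it is tangent to $X$.

## 2 Coverings of a disc

### 2.1 Critical values

The germ $(F,\lambda):X\to\mathbf C\times\mathbf C^\tau$ is finite, and $X$ is Cohen–Macaulay of dimension $\tau+1$. Hence $\mathcal O_X$ is a free module over the functions on the target. Choose a proper representative $X\to D\times\Lambda$ on which this module has a basis $e_1,\dots,e_d$. Here $D=\{|w|<\varepsilon\}$ is a disc, and $\Lambda$ is a ball which we shrink when necessary.

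Each $F:C_\lambda\to D$ is now a $d$-sheeted branched covering, possibly singular. Every holomorphic function on $C_\lambda$ has a unique expression
$$a_1(F)e_1+\dots+a_d(F)e_d,\qquad a_i\in\mathcal O(D). \tag{2}$$

Consider the discriminant $\delta(w,\lambda)=\det\big(\operatorname{Tr}(e_ie_j)\big)$. The trace form of a finite-dimensional commutative $\mathbf C$-algebra has rank equal to the number of points of its spectrum. So $\delta(w,\lambda)\ne0$ exactly when there are $d$ distinct points over $(w,\lambda)$. Over this set, $X$ is an unbranched covering.

Since $C$ is reduced, $\delta(w,0)\not\equiv0$. For small $D$ and $\Lambda$, therefore, $\delta$ is a unit times a Weierstrass polynomial $P_\lambda(w)$ with all its roots in $|w|<\varepsilon/2$.

**Lemma 2.1** *The polynomial $P_\lambda$ has no multiple roots if and only if $\lambda$ is generic. In this case its roots are the critical values of $F$ on $C_\lambda$. In particular, $\deg P_\lambda=\mu$ and $P_0=w^\mu$.*

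*Proof.* Suppose $C_\lambda$ has $k$ points over $c\in D$. The trace form has corank $d-k$ at $c$, so $P_\lambda$ vanishes there to order at least $d-k$. Thus a simple root requires $k=d-1$. When $k=d-1$, the covering near $c$ consists of $d-2$ unbranched sheets and a double covering $y^2=a(w)$, and $P_\lambda$ equals $a$ up to a unit. The zero of $a$ is simple exactly when the double covering is smooth, and then $w$ has a Morse point on it. So $c$ is a simple root exactly when its level consists of smooth points of $C_\lambda$, one of them Morse and the others non-critical. $\square$

### 2.2 Isomorphic members of a miniversal deformation

Let $R$ be the annulus $\varepsilon/2<|w|<\varepsilon$, and call the part $K_\lambda$ of $C_\lambda$ over $R$ its *collar*. The covering $X\to D\times\Lambda$ is unbranched over $R\times\Lambda$, and $\Lambda$ is contractible. Hence there are isomorphisms of coverings $x_\lambda:K_0\to K_\lambda\subset\mathbf C^3$, holomorphic in $\lambda$, with $x_0=\mathrm{id}$. Writing $m$ for the column of signed maximal minors of $\mathcal M$, we have
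$$m(x_\lambda(p),\lambda)=0,\qquad F(x_\lambda(p),\lambda)=f(p),\qquad p\in K_0. \tag{3}$$

**Lemma 2.2** *Let $\Lambda$ be sufficiently small. If $x_{\lambda'}\circ x_\lambda^{-1}:K_\lambda\to\mathbf C^3$ extends holomorphically to $C_\lambda$, then $\lambda'=\lambda$.*

*Proof.* Otherwise, there is a sequence of such pairs $\lambda\ne\lambda'$ tending to $(0,0)$. Passing to a subsequence, we may assume that $(\lambda'-\lambda)/|\lambda'-\lambda|$ tends to a vector $v\ne0$. By (2), for each pair of the sequence there are holomorphic mappings $a_i:D\to\mathbf C^3$ such that
$$\frac{x_{\lambda'}(p)-x_\lambda(p)}{|\lambda'-\lambda|}=\sum_{i=1}^d a_i(f(p))\,e_i(x_\lambda(p),\lambda),\qquad p\in K_0. \tag{4}$$
The left-hand side converges to $\xi=\partial_vx_\lambda|_{\lambda=0}$, locally uniformly on $K_0$.

Evaluate (4) at the $d$ points over $w\in R$. This gives a linear system for the $a_i(w)$. Its matrix converges to the matrix $(e_i(p,0))$, which is invertible because the square of its determinant is $\delta(w,0)$. So the $a_i$ converge locally uniformly on $R$. By the maximum principle, they converge locally uniformly on all of $D$. Passing to the limit in (4), we see that **$\xi$ extends holomorphically to $C_0$.**

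Extend the germ of $\xi$ at the origin to a germ $h=(h_1,h_2,h_3)$ on $\mathbf C^3$, and set $\eta=\partial_v+\sum h_r\partial_{x_r}$. From now on everything is evaluated at $\lambda=0$. Differentiating (3) along $v$ shows that $\partial_v+\sum\xi_r\partial_{x_r}$ annihilates $m$ and $F$ on the collar, hence on the whole reduced curve $C_0$. Therefore
$$\eta F\in I,\qquad \eta m=-Bm$$
for some matrix-germ $B$. Applying $\eta$ to the identity $\mathcal Mm=0$ gives $(\eta\mathcal M-MB)\,m=0$. By the Hilbert–Burch theorem, $\eta\mathcal M-MB=AM$ for some $A$. Thus
$$\partial_v(\mathcal M,F)=(AM+MB,\ \eta F)-\sum_r h_r\partial_{x_r}(M,f)\in T(M,f).$$
Since $v\neq0$, this contradicts Definition 1.1. $\square$

**Corollary 2.3** *A branched covering of $D$ is isomorphic over $D$ to $C_\lambda$ for at most $d!$ values $\lambda\in\Lambda$.*

*Proof.* Call the covering $Y$, and choose an isomorphism $\psi_\lambda:C_\lambda\to Y$ for each $\lambda$ in question. Then $\psi_\lambda\circ x_\lambda$ is an isomorphism between two fixed $d$-sheeted unbranched coverings of $R$. There are at most $d!$ of those. If $\lambda$ and $\lambda'$ give the same one, then $\psi_{\lambda'}^{-1}\circ\psi_\lambda$ extends $x_{\lambda'}\circ x_\lambda^{-1}$, and so $\lambda'=\lambda$. $\square$

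Recording a curve by the values of its functions on a collar is an idea familiar from the Krichever construction [12]. Singular coverings and their trace discriminants are studied by Deopurkar [5]. Corollary 2.3 may be seen as an elementary local counterpart of his theorem that the branch morphism is of Deligne–Mumford type. See also [2] for universality of deformations in a related setting. We use none of these results.

## 3 Lyashko–Looijenga mapping

Take the miniversal deformation in the form $(\mathcal M',F'+\lambda_0)$, where the *truncated* deformation $(\mathcal M',F')$ has base $(\mathbf C^{\tau-1},0)$. Then $\widetilde\Sigma$ is the cylinder over the *bifurcation diagram of functions* $\Sigma\subset\mathbf C^{\tau-1}$.

Identify $\mathbf C^{\mu-1}$ with the monic polynomials of degree $\mu$ whose roots add up to zero, and let $\Xi$ consist of those with a multiple root. The *Lyashko–Looijenga mapping*
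$$LL:(\mathbf C^{\tau-1},0)\to(\mathbf C^{\mu-1},0)$$
takes a generic parameter value to the polynomial whose roots are the critical values minus their mean. By Lemma 2.1, this polynomial is $P_\lambda$ with its roots centred. Hence $LL$ is holomorphic on the whole base, and $\Sigma=LL^{-1}(\Xi)$.

**Theorem 3.1** (Goryunov [7, Theorem 3.7]) *Let $(M,f)$ be an $\mathcal R_c$-simple function on a space curve. Then $\tau=\mu$, the mapping $LL$ is a finite branched covering, and its restriction $\mathbf C^{\tau-1}\setminus\Sigma\to\mathbf C^{\tau-1}\setminus\Xi$ is an unbranched covering.*

We prove this for small representatives of an arbitrary truncated miniversal deformation. For quasi-homogeneous deformations, such as those used in [7], we prove it on the entire linear spaces as well.

The complement of $\Xi$ is a $k(\pi,1)$-space for the braid group. Rescaling the roots shows that the same holds inside any polydisc centred at $0$. This gives

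**Corollary 3.2** [7, Corollary 3.8] *For a simple singularity, the complement of $\Sigma$ is a $k(\pi,1)$-space, and $\pi$ has finite index in the braid group on $\tau$ strings.*

The prototype of the theorem is due to Looijenga [9] and Lyashko [10], and we keep their scheme of studying the differential and the zero fibre. In the preprint [7], both steps rely on the classification and require a calculation for each normal form; the calculation is written out for the series $C_{p,q,r}$. Later, using cotangent cohomology, Mond and van Straten [11] proved $\tau=\mu$ for all functions on space curves, and de Gregorio [4] proved that the critical values are generically local coordinates. We do not assume these results: they follow from the first two claims below, which do not need simplicity. Hertling [8] treats Lyashko–Looijenga mappings and simplicity without normal forms for F-manifolds. On our base, however, the multiplication is defined only on logarithmic vector fields [4].

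*Proof of Theorem 3.1.* Consider the mapping $\widetilde{LL}:\Lambda\to\mathbf C^\mu$, $\lambda\mapsto P_\lambda$. We claim that

- it is a submersion off $\widetilde\Sigma$;
- its fibre over a polynomial without multiple roots is finite;
- for a simple singularity, its fibre over $w^\mu$ is finite.

*First claim* (cf. [1] and [7, §3.3] for the vector fields). For $k=0,\dots,\mu-1$, let $\eta_k$ be the field (1) for $\varphi=F^k$, and let $\nu_k$ be its projection to the base. For small $\Lambda$, these fields are defined at all the critical points.

Near a generic parameter value, the critical points $p_j(\lambda)\in X$ and the critical values $c_j=F(p_j)$ are holomorphic in $\lambda$. The vectors $\eta_k(p_j)$ and $dp_j(\nu_k)$ are tangent to $X$ and have the same projection to $\Lambda$. Their difference is therefore tangent to $C_\lambda$ at a critical point, and annihilates $F$. Hence
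$$dc_j(\nu_k)=(\eta_kF)(p_j)=c_j^{\,k}.$$
This is a Vandermonde matrix with distinct $c_j$, so $dc_1,\dots,dc_\mu$ are independent.

*Second claim.* By Lemma 2.1, the curves in such a fibre are smooth $d$-sheeted coverings of $D$ with the same $\mu$ branch points. Each is determined up to isomorphism by its monodromy, that is, by $\mu$ permutations of the sheets. So there are finitely many isomorphism classes, and Corollary 2.3 applies.

*Third claim.* If $P_\lambda=w^\mu$, then $C_\lambda$ is unbranched over $D\setminus0$. An isomorphism of two such coverings over a small disc about $0$ extends over $D$ by path lifting. Thus $C_\lambda\to D$ is determined up to isomorphism by its germs at the points over $0$. There are at most $d$ such points, and by simplicity the germs come from a finite list. Again there are finitely many isomorphism classes, and Corollary 2.3 applies.

By the first two claims, $\widetilde{LL}$ is a submersion with finite fibres on the non-empty open set $\Lambda\setminus\widetilde\Sigma$. Hence $\tau=\mu$, and $\widetilde{LL}$ is a local biholomorphism there.

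Changing $\lambda_0$ translates all the roots of $P_\lambda$. If we take their mean as a coordinate instead of $\lambda_0$, then $\widetilde{LL}$ becomes $\mathrm{id}_{\mathbf C}\times LL$. So $LL$ is a local biholomorphism off $\Sigma$, and by the third claim the origin is isolated in $LL^{-1}(0)$. A holomorphic germ between manifolds of equal dimension with this last property has a proper surjective representative with finite fibres over any small polydisc. Since $\Sigma=LL^{-1}(\Xi)$, its restriction to the complement of $\Sigma$ is a proper local biholomorphism onto the complement of $\Xi$. It is therefore a finite unbranched covering.

Finally, let the deformation be quasi-homogeneous, with $x$ and $f$ of positive weights. The components of $LL$ are then quasi-homogeneous of positive degrees. A parameter axis of non-positive weight would lie in $LL^{-1}(0)$, so all the parameters have positive weights. The $\mathbf C^*$-action now carries the assertions from a neighbourhood of the origin to the whole of $\mathbf C^{\tau-1}$. $\square$

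**Remark 3.3** The theorem concerns singularities that are simple by definition. The entries $\check E_7$ and $\check E_8$, as printed in the table of the preprint [7], are not among them. Keep the function $z$ and deform their matrices to
$$\begin{vmatrix}x&y&z-t^2\\ z(y+2tz)+t^2\cdot 0&x&y+2tz\end{vmatrix}-\begin{vmatrix}t^2z&0&0\\0&0&0\end{vmatrix},\qquad
\begin{vmatrix}x-tz^2&y-2t^2z&z-t^3\\ z^3&x+2tz^2&y+t^2z\end{vmatrix}$$
respectively. The first curve is the union of $\{x=0,\ y=-2tz\}$ and $\{x=z^2,\ (y+tz)^2=z^3\}$. The second is parametrised by $(s^7,\,s^5+ts^4,\,s^3)$. Both are three-sheeted coverings branched only over $z=0$. Neither family is trivial, since for $t\ne0$ the curves have planar singularities, of types $D_5$ and $E_6$. So for these two entries $LL^{-1}(0)$ has positive dimension, and the singularities are not simple.
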